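\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pcom}{^{\wedge}_{p}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\hocolim}{\operatorname*{hocolim}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Con}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}

\title{The mod $p$ cohomology ring determines $BPU(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
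\subjclass[2020]{55R35, 55R40}

\begin{document}

\begin{abstract}
We prove that the $p$-completed classifying space of the projective unitary group
$PU(n)$ is determined by its mod~$p$ cohomology as a graded ring, for every $n$ and
every prime $p\le n$. This extends the uniqueness theorem of Vavpeti\v c and Viruel,
which treats $n=p$ and assumes that the Steenrod operations are given as well. The
bound cannot be raised, since the statement is false for $p=n+1\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

The mod~$p$ cohomology of a space seldom determines its $p$-completion. Classifying
spaces of compact connected Lie groups tend to be an exception, because Lannes'
theory \cite{L} recovers subgroups and their centralizers from the action of the
Steenrod algebra. This expectation was recorded in \cite[Conjecture 4.4]{N2}.

\begin{Con}\label{conj}
For a compact connected Lie group $G$, the only $p$-complete space which realizes the
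unstable algebra $H^*(BG;\F_p)$ is $BG\pcom$.
\end{Con}

Some restriction on $G$ is needed (see the example after \cite[Theorem 1.5]{AG1}), so
the question is which groups have this property. Dwyer, Miller and Wilkerson treated
$SU(2)$, $SO(3)$ and the primes not dividing the order of the Weyl group
\cite{DMW1,DMW2}, and Notbohm treated groups without $p$-torsion \cite{N1}. For
projective unitary groups with torsion, Broto and Viruel settled $PU(3)$ at $p=3$
\cite{BV}, and Vavpeti\v c and Viruel settled $PU(p)$ at every $p$
\cite[Theorem C]{VV}.

One may also forget the Steenrod operations and ask for all the spaces with a given
cohomology ring. For polynomial rings this is Steenrod's problem, solved in
\cite{N3,AG1,AG2}. There the loop space has finite cohomology from the outset, so the
classification of $p$-compact groups \cite{AGMV,AG1} applies. When $p\mid n$ and
$n\ge3$ the ring $H^*(BPU(n);\F_p)$ is not polynomial, and it gives no evident reason
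for such finiteness. We show that it determines the space nevertheless.

\begin{teoA}
Let $p$ be a prime and $n\ge p$. If $X$ is a $p$-complete space and
$H^*(X;\F_p)\cong H^*(BPU(n);\F_p)$ as graded rings, then $X\simeq BPU(n)\pcom$.
\end{teoA}
\begin{proof}
See Theorem \ref{main} if $p\mid n$ and $n\ge 3$, and Proposition \ref{poly} otherwise.
\end{proof}

Thus Theorem C of \cite{VV} holds without its hypothesis on Steenrod operations, and
for all $n\ge p$, whatever power of $p$ divides $n$. The prime $2$ is included. As far
as we know, Theorem A is new whenever $p\mid n$ and $n\ge3$, even for $PU(3)$. Combined
with classical results for $p>n$, it solves the realization problem for these rings at
all primes.

\begin{teoB}
For all $n\ge2$ and all $p$, every $p$-complete space with cohomology ring
$H^*(BPU(n);\F_p)$ is the classifying space of a connected $p$-compact group. There is
one such space if $p\le n$. If $p>n$, these spaces correspond bijectively to the finite
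$\Q_p$-reflection groups with degrees $2,\dots,n$, and there is more than one if
$p=n+1\ge5$.
\end{teoB}
\begin{proof}
For $p\le n$ this is Theorem A. For $p>n$ the ring is $\F_p[c_2,\dots,c_n]$ and the
reflection groups in question have order prime to $p$, so the bijection is given by
\cite{CE,DMW2}. If $n\ge 3$ divides $p-1$, then $\Sigma_n$ and
$\Sigma_{n-1}\times\Z/n$ are two such groups.
\end{proof}

\begin{Rmk}
The proof in \cite{VV} rests on the detection of $H^*(BPU(p);\F_p)$ by elementary
abelian subgroups. Fan has shown that detection fails for $PU(p^2)$, $p$ odd \cite{F1},
and we make no use of it. Presentations of the ring are used only for $n=3,4$. We do
not know whether the first assertion of Theorem B holds for every compact connected Lie
group.
\end{Rmk}

The proof goes as follows. Section \ref{ring} expresses Lannes' functor in terms of
completed local rings, which do not depend on the Steenrod operations. In Section
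\ref{torus} this yields a maximal torus of $X$, obtained as a mapping space as in
\cite{DMW2,N1,VV}, and identifies its Weyl group. In Section \ref{chern} we construct
Chern classes on a space $Y$ which is to $X$ what $BU(n)$ is to $BPU(n)$. In Section
\ref{unique} Symonds' regularity theorem \cite{Sy} forces these classes to generate the
cohomology of $Y$ freely, and then $\Omega X$ has finite cohomology.

\medskip
\noindent{\bf Notation:} Homology and cohomology have coefficients in $\F_p$ unless
others are shown, and $\kk$ is an algebraic closure of $\F_p$. Completion is that of
\cite{BK}. A connected $p$-complete space with $H^1=0$ and cohomology of finite type is
simply connected, and its homotopy groups are finitely generated $\Z_p$-modules. We use
freely the basic theory of $p$-compact groups \cite{DW2,DW3}. By \emph{the
classification} we mean \cite[Theorem 1.2]{AG1}: a connected $p$-compact group is
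determined by its root datum, and the homotopy classes of self-equivalences of its
classifying space are the outer automorphisms of the root datum. The root datum is
determined by the action of the Weyl group on $\pi_2BT\pcom$ if no reflection is
trivial mod~$p$. If $W$ acts on $V$ and $E\subset V$, then $W_E$ is the pointwise
stabilizer of $E$.

\section{The cohomology ring}\label{ring}

In this section we collect the properties of $H^*BPU(n)$ that will be transported along
a ring isomorphism. We begin with Lannes' functor.

Let $K$ be a connected Noetherian graded algebra. A \emph{point} of $K$ is a ring
homomorphism $z\colon K\to\kk$, and $0$ denotes the augmentation. We write $\OO(K,z)$
for the completion of $\kk\otimes K$ at $z$, and call $z$ \emph{smooth} if $\OO(K,z)$
is a power series ring.

Let $E$ be an elementary abelian $p$-group. Evaluating the polynomial generators at
$v\in E\otimes\kk$ gives a point of $H^*BE$. So a map of unstable algebras
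$\varphi\colon K\to H^*BE$ gives a point $\varphi(v)$ of $K$. We call $v$
\emph{generic} if it lies in $E'\otimes\kk$ for no proper subgroup $E'$. The component
of $T_EK$ at $\varphi$ is written $T_\varphi K$. We need the following facts.
\begin{itemize}
\item[--] A Noetherian unstable algebra has finitely many finite maps to algebras
$H^*BE$ whose product has nilpotent kernel \cite{Q1,R,BZ}.
\item[--] If $X$ is simply connected, $p$-complete and of finite type, then homotopy
classes $BE\to X$ correspond to maps $\varphi\colon H^*X\to H^*BE$. If $T_\varphi H^*X$
is of finite type and zero in degree one, then $\map(BE,X)_\varphi$ is $p$-complete
with cohomology $T_\varphi H^*X$ \cite[\S3]{L}.
\item[--] If $E$ is a subgroup of a compact Lie group $G$, the corresponding component
of $T_EH^*BG$ is $H^*BC_G(E)$ \cite[\S3.4]{L}. By exactness, if $E$ lies in a torus $T$
and a finite group $W$ acts on $BT\pcom$, the component of $T_E((H^*BT)^W)$ is
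$(H^*BT)^{W_E}$.
\end{itemize}

The next lemma is a variant of the algebraic Smith theory of Dwyer and Wilkerson
\cite{DW1}.

\begin{Lem}\label{local}
Let $K$ be a connected Noetherian unstable algebra, let $\varphi\colon K\to H^*BE$, and
let $v\in E\otimes\kk$ be generic.
\begin{enumerate}
\item The map $K\to H^*BE\otimes T_\varphi K$, followed by evaluation at $v$, induces a
natural isomorphism $\OO(K,\varphi(v))\cong\OO(T_\varphi K,0)$. In particular
$\varphi(v)$ is smooth if and only if $T_\varphi K$ is polynomial.
\item If $K\to K'$ is a finite map of such algebras, then $\psi\mapsto\psi(v)$ is a
bijection from the extensions of $\varphi$ to $K'$ onto the points of $K'$ over
$\varphi(v)$.
\end{enumerate}
\end{Lem}
\begin{proof}
The functor $\Fix$ on unstable $H^*BE$-modules is exact, carries $\otimes_{H^*BE}$ to
$\otimes$, and satisfies $\Fix(H^*BE\otimes K)=T_EK$ \cite[\S4]{L}. If $M$ is finitely
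generated over $H^*BE$, the unit $M\to H^*BE\otimes\Fix M$ becomes an isomorphism when
the nonzero linear forms in the polynomial generators are inverted \cite{DW1,LZ}. None
of these forms vanishes at $v$, so
\[ \kk\otimes_{H^*BE}M\cong\kk\otimes\Fix M. \]
Let $I$ be the kernel of the map $H^*BE\otimes K\to H^*BE$ defined by $\varphi$. Then
$\nn=\Fix I$ is the kernel of the augmentation of $T_EK$ defined by $\varphi$, and
$\Fix(I^j)=\nn^j$. Taking $M=(H^*BE\otimes K)/I^j$ for all $j$ proves (1).

Taking $M=(H^*BE\otimes K')/I(H^*BE\otimes K')$ gives
$\kk\otimes_KK'\cong\kk\otimes T_EK'/\nn T_EK'$. The unstable algebra
$T_EK'/\nn T_EK'$ is therefore finite. Its points factor through its degree zero part,
and so they correspond to the extensions of $\varphi$.
\end{proof}

Until Proposition \ref{poly} we assume that $n=pm\ge3$, and $q=p^r$ is the largest power
of $p$ dividing $n$. Let $G=PU(n)$, and let $T\subset G$ and $\widehat T\subset U(n)$ be
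the diagonal tori. Put
\[ L=\pi_2BT\pcom=\Z_p^n/\Z_p(1,\dots,1),\qquad V_0=L/p\subset T,\qquad
\ft=V_0\otimes\kk. \]
The ring $S=H^*BT$ is the subring of $\widehat S=H^*B\widehat T=\F_p[t_1,\dots,t_n]$
generated by the differences $t_i-t_j$, and we identify its points with $\ft$. (For
$p=2$ this differs by a Frobenius twist from evaluation through $H^*BV_0$. The twist
preserves the subspaces defined over $\F_2$, and we ignore it.) Put
\[ H=H^*BG,\qquad \pp=\ker(H\to S),\qquad N=S^{\Sigma_n}. \]

Let $\sigma=(1,\dots,p)(p+1,\dots,2p)\cdots(n-p+1,\dots,n)$ and
$C=T\rtimes\langle\sigma\rangle\subset G$. Let $\gamma\in V_0^\sigma$ be the diagonal
matrix with entries $1,\zeta,\dots,\zeta^{n-1}$, where $\zeta=e^{2\pi i/p}$. The group
$\Gamma=\langle\gamma,\sigma\rangle\cong(\Z/p)^2$ has nonabelian preimage in $U(n)$.

\begin{Lem}\label{low}
We have $H^1=0$. The group $H^2$ is spanned by a class $u$ which restricts to
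$\sum t_i$, and $H^3$ is spanned by the class $\iota\neq0$ of the fibration
$BU(n)\to BG\to K(\Z,3)$. The ideal $\pp$ is zero in even degrees $\le2p$. In degrees
$2$ and $4$, the ring $N$ is spanned by $u$ and $u^2$.
\end{Lem}
\begin{proof}
In total degrees $\le2p$ the Serre spectral sequence of this fibration has only the
columns $0$ and $3$, and $d_3c_1=n\iota=0$. This gives the claims on $H$ and $\pp$. The
ring $N$ consists of the symmetric polynomials invariant under $t_i\mapsto t_i+x$. The
polynomial $c_1$ is invariant and $c_2$ is not.
\end{proof}

We think of a point of $N$ as a multiset of $n$ elements of $\kk$, up to translation.
Let $\Delta$ be the image of $\ft^\sigma$. It consists of the multisets which are
invariant under a nonzero translation or have all multiplicities divisible by $p$. It is
closed and irreducible of dimension $m$. We shall use the following observation.
\begin{itemize}
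\item[$(*)$] An affinely independent set of $s\geq 1$ points in an $\F_p$-vector space is
invariant under a nonzero translation only if $p=s=2$.
\end{itemize}

\begin{Lem}\label{delta}
\begin{enumerate}
\item The prime $\pp$ is minimal and $N$ is the normalization of $H/\pp$. Every point
$z\notin\Delta$ of $N$ restricts to a smooth point of $H$, and $\OO(H,z)=\OO(N,z)$.
\item The class $u$ vanishes on $\Delta$, unless $p=2$ and $m$ is odd.
\item If $n\ge5$, then $C_G(V_0^\sigma)=C$, and $\Delta$ is the singular locus of $N$.
Its codimension is $n-1-m\ge2$.
\end{enumerate}
\end{Lem}
\begin{proof}
A point $v\in\ft$ is generic for a unique $E\subset V_0$. The identity component of
$C_G(E)$ is $(\prod U(n_i))/S^1$, where the $n_i$ are the multiplicities of $v$. The
group of components is the group of translations preserving the multiset. So outside
$\Delta$ the centralizer is connected, and its commutator subgroup is a quotient of
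$\prod SU(n_i)$ by a group of order prime to $p$. Hence $H^*BC_G(E)$ is polynomial on
$n-1$ generators, and $v$ gives a smooth point of $H$ of dimension $n-1=\dim H/\pp$. In
particular $\pp$ is minimal.

If $E=V_0$, the centralizer is $T$, so $H\to S$ is an isomorphism on completed local
rings at $v$. By Lemma \ref{local}(2) the fibre through $v$ is its $\Sigma_n$-orbit.
Thus the finite extension $H/\pp\subset N$ is birational, and (1) follows.

A point of $\ft^\sigma$ has coordinates $v_j+ib$, with $1\le j\le m$ and $i\in\F_p$.
Their sum is $m\binom p2b$, which gives (2). If the point is generic, then $b\neq0$ and
the $v_j$ are affinely independent modulo $\F_pb$. By $(*)$ its stabilizer is
$\langle\sigma\rangle$ for $n\ge5$, so the centralizer is $C$. This stabilizer contains
no pseudo-reflection, so $N$ is singular at the point by purity of the branch locus. The
singular locus is closed, and (3) follows from (1).
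\end{proof}

The argument for the next lemma is due to Quillen \cite{Q2}.

\begin{Lem}\label{cut}
The ideal $\pp$ is the radical of an ideal generated in degrees $\le2q+2$ if $p$ is odd,
and in degrees $\le q+1$ if $p=2$.
\end{Lem}
\begin{proof}
For $1\le j\le r$ let $y_j=Q_j\iota$ if $p$ is odd, where $Q_j$ is the Milnor operation.
If $p=2$, let $y_1=\iota$ and $y_{j+1}=Sq^{2^j}y_j$. These classes lie in $\pp$ and have
degrees in the stated range.

Every point of $H$ comes from a generic $v\in E\otimes\kk$ for some $E\subset G$. Let
$\omega=\sum_{i=1}^s a_i\wedge b_i$ be the commutator form of the preimage of $E$ in
$U(n)$, of rank $2s$. The irreducible summands of $\mathbb C^n$ have dimension $p^s$, so
$s\le r$. Up to sign $\iota$ restricts to $\beta(\sum a_ib_i)$. Hence $y_j$ takes the
value $\pm\omega(v,F^jv)$, where $F$ is the Frobenius.

Suppose that all these values vanish. Then $v,Fv,\dots,F^sv$ are pairwise orthogonal, so
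they are linearly dependent modulo the radical of $\omega$. Their span modulo the
radical is thus $F$-stable, and it is the whole space since $v$ is generic. Therefore
$\omega=0$, the group $E$ is conjugate into $T$, and the point annihilates $\pp$.
\end{proof}

The group $V_0^\sigma$ is central in $C$, so $H^*BC$ is a comodule over
$H^*BV_0^\sigma$.

\begin{Lem}\label{groupC}
The restriction $H^*BC\to S^\sigma$ is onto. If an unstable subalgebra $A\subset H^*BC$
is a subcomodule and maps onto $S^\sigma$, then $A=H^*BC$.
\end{Lem}
\begin{proof}
Write $\hat H^i$ for the Tate cohomology of $\langle\sigma\rangle$. Projection to the
first $p$ coordinates splits $L$ as the sum of $L_0=\Z_p^p/\Z_p(1,\dots,1)$ and a free
$\Z_p[\sigma]$-module. Hence $S=P/(\tau)$, where $P$ is a polynomial ring on variables
permuted freely by $\sigma$, and $\tau$ is the sum of one orbit of variables. We have
$\hat H^i(P)=P_0\otimes\hat H^i(\F_p)$, where $P_0$ is generated by the products over the
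orbits. Being a trace, $\tau$ acts as zero on $\hat H^*(P)$. So each $\hat H^i(S)$ is
free over $P_0$ on two generators, of internal degrees $0$ and $2$.

It follows that $S^\sigma$ is generated by traces, orbit products and classes of degree
two. Traces are restrictions of transfers. Orbit products are restrictions of Euler
classes of induced representations. Invariant classes of degree two extend because
$C\to\langle\sigma\rangle$ splits. This proves the first claim.

Let $a$ generate $H^1BC$, and let $\tilde u\in A$ restrict to $u'=t_1+\dots+t_p$. Up to
a multiple of $\beta a$, the class $\tilde u$ is pulled back from a generator of
$H^2BPU(p)$ along the projection of $C$ to its first block. So $\tilde u|_\Gamma$
classifies a nonabelian extension, and has nonzero component in
$H^1B\langle\gamma\rangle\otimes H^1B\langle\sigma\rangle$. Since $A$ is a subcomodule,
$a\in A$. Moreover $\beta\tilde u$ does not come from $B\langle\sigma\rangle$. It
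therefore represents a generator of the one-dimensional group $E_2^{1,2}$ in the
spectral sequence $H^*(\langle\sigma\rangle;S)\Rightarrow H^*BC$.

By the first paragraph and periodicity, $E_2$ is generated as an algebra by $S^\sigma$,
$a$, $\beta a$ and $E_2^{1,2}$. All of these are represented in $A$, so $A=H^*BC$.
\end{proof}

\section{The maximal torus}\label{torus}

From now on $X$ is a $p$-complete space and $K=H^*X$ is identified with $H$ as a graded
ring. Thus $\pp$, $u$, $\iota$, $N$ and $\Delta$ make sense for $K$, but the Steenrod
operations on $K$ are those of $X$. Our goal here is to show that $X$ has the maximal
torus, the Weyl group and the second homotopy group of $BG\pcom$.

As $\pp$ is minimal, it is the radical of the kernel of a finite map
$\varphi\colon K\to H^*BV$, with $V$ of rank $n-1$. For $E\subset V$ let $X_E$ be the
component of $\map(BE,X)$ given by $\varphi|_E$. The group
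\[ W=\{w\in GL(V)\mid w^*\varphi=\varphi\} \]
acts on $X_V$, and the evaluation $X_V\to X$ at the base point is $W$-invariant.

\begin{Lem}\label{BT}
The space $X_V$ is a $K(L',2)$, where $L'$ is a $\Z_p$-lattice and $L'/p\cong V$ as
$W$-modules. The map from $K$ to $S'=H^*X_V$ has kernel $\pp$ and identifies $N$ with
$(S')^W$. The order of $W$ is $n!$.
\end{Lem}
\begin{proof}
For general $v$ the point $\varphi(v)$ is smooth, so $S_0=T_\varphi K$ is polynomial on
$n-1$ generators. Their degrees are even. This is clear for $p$ odd. For $p=2$ we have
$\pp=\ker\varphi$, Lemma \ref{local} gives $S_0=T_\varphi(K/\pp)$, and $T_V$ preserves
evenly graded modules.

So $H^*X_V=S_0$, and $X_V$ is the classifying space of a connected $p$-compact group of
rank $n-1$ in which $V$ is central. Let $K(L',2)$ be its maximal torus, with cohomology
$S'$, and let $W_0$ be its Weyl group. Then $V=L'/p$, and $W_0$ acts trivially on $V$.
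For $p$ odd this gives $W_0=1$. For $p=2$ the group $W_0$ is elementary abelian, and for
each reflection $s$ the map $(1-s)/2$ is an idempotent on $L'$. So $W_0$ consists of the
sign changes of the first $b$ coordinates $s_1,\dots,s_b$ in some basis. The finite map
$S_0\to S'$ is injective, and rationally the cohomology of $X_V$ is the ring of
$W_0$-invariants. Since $H^*(X_V;\Z_p)$ is torsion free, we get
\[ S_0=\F_p[s_1^2,\dots,s_b^2,s_{b+1},\dots,s_{n-1}]\subset S'\subset H^*BV, \]
with $b=0$ if $p$ is odd.

By Lemma \ref{local}(2), applied to $K\to H^*BV$, the points of $S_0$ over $\varphi(v)$
form the free orbit $Wv$. The map $K\to S_0$ is an isomorphism on completed local rings
at these points, by Lemma \ref{local}(1) and the centrality of $V$. So
$K/\pp\subset S_0$ has degree $|W|$, and $N=S_0^W$.

The self-equivalences of $X_V$ lift to the maximal torus and normalize $W_0$. So if
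$b>0$, then $s_1^2+\dots+s_b^2$ is an element of $N$ of degree four which is
indecomposable in $S_0$. This contradicts Lemma \ref{low}. Hence $W_0=1$ and $S_0=S'$.
Finally $S$ and $S'$ have the same Poincar\'e series, so they have the same rank over
$N$, and $|W|=n!$.
\end{proof}

Call $E\subset V$ \emph{good} if some generic point of $E\otimes\kk$ maps to a point of
$N$ outside $\Delta$.

\begin{Lem}\label{good}
If $E$ is good, then $H^*X_E=(S')^{W_E}$ is polynomial, and $X_E$ is the classifying
space of a connected $p$-compact group with maximal torus $X_V$ and Weyl group $W_E$.
\end{Lem}
\begin{proof}
By Lemmas \ref{local} and \ref{delta}(1), the component of $T_EK$ at $\varphi|_E$ is
polynomial and equals the component $(S')^{W_E}$ of $T_E((S')^W)$. So this is $H^*X_E$,
and $X_V\to X_E$ is a maximal torus. The Weyl group contains $W_E$. The two groups have
the same order, because the rational and mod~$p$ Poincar\'e series of $X_E$ agree.
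\end{proof}

\begin{Lem}\label{refl}
The group $W$ is generated by reflections of $L'$.
\end{Lem}
\begin{proof}
By Lemma \ref{good} it is enough to generate $W$ by groups $W_E$ with $E$ good. If $n=3$
or $4$, the stabilizer in $GL(V)$ of the linear form $u$ has order $n!$, so it is $W$.
The same holds for $\Sigma_n$ acting on $V_0$. Thus $(W,V,u)\cong(\Sigma_n,V_0,u)$. The
hyperplanes of the transpositions differ from $\ker u$, and they are good by Lemma
\ref{delta}(2).

If $n\ge5$, every hyperplane is good by Lemma \ref{delta}(3). Let $W'\lhd W$ be generated
by the pointwise stabilizers of hyperplanes. Extend scalars to $\kk$ and put
$N'=(S')^{W'}$. The Galois extension $N\subset N'$ is \'etale in codimension one. Pull it
back along $N\subset S$ and normalize. By the Zariski--Nagata purity theorem we obtain a
finite \'etale graded $S$-algebra. Its fibre at the origin is reduced and graded, hence
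concentrated in degree zero, so the algebra is a product of copies of $S$.

Therefore $N'\cong S^\Pi$ over $N$ for some normal subgroup $\Pi\subset\Sigma_n$. There
is no ramification in codimension one, so $\Pi$ contains the transpositions. Thus $N'=N$
and $W'=W$.
\end{proof}

\begin{Prop}\label{weyl}
There is an isomorphism $(W,L')\cong(\Sigma_n,L)$.
\end{Prop}
\begin{proof}
By \cite[Theorem 11.1]{AGMV}, $(W,L')=(W_1,L_1)\times(W_2,L_2)$. Here the first factor
comes from a compact connected Lie group $G_1$, and the second is a product of exotic
reflection groups, whose coinvariants vanish. For $p$ odd the mod~$p$ invariants of
$W_2$ are polynomial \cite{N3}, \cite[\S12]{AGMV}. The only exotic group at $p=2$ is
$G_{24}$, which contains $-1$, and the only one at $p=3$ is $G_{12}$, of order $48$.

By Lemma \ref{low} the invariant quadratic forms on $L'$ have rank at most one. So $G_1$
is trivial, a circle, or simple. The existence of $u$ shows that $(L_1)_{W_1}\ne0$.

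We claim that $G_1$ has type $A_{n'-1}$ with $p\mid n'$ and $n'\ge3$. If $n=3$ this is
clear, since $W\cong\Sigma_3$, and then $n'=n$. If $p=2$, then $W_2=1$ and
$-1\notin W_1$, because $W$ is faithful on $L'/2$. So $G_1$ has type $A$, $D$ or $E_6$.
Its rank is $n-1$ and $|W|=n!$, so the type is $A_{n-1}$.

If $p$ is odd and $n\ge5$, then $N$ is singular, so $G_1$ is simple, and $p$ divides
$|\pi_1G_1|$. The only case to exclude is $E_6$ at $p=3$. There $n\ge7$, but $7$ does not
divide $|W|=51840\cdot48^j$. This proves the claim.

Thus $L_1$ consists of the $\lambda\in\Z_p^{n'}/\Z_p(1,\dots,1)$ with
$p^c\mid\sum\lambda_i$, for some $c\ge0$ with $p^{c+1}\mid n'$. Suppose that $c>0$. The
vector $(p^c,0,\dots,0)$ generates $(L_1)_{W_1}$ and is fixed by $W$ modulo $pL_1$. So it
spans a line $E\subset V$ with $W_E=W$ on which $u$ is nonzero. This line is good by
Lemma \ref{delta}(2), as $4\mid n$ if $p=2$. Then $H^*X_E=N$ is evenly graded and nonzero
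in degree two. Hence $W$ has a nonzero invariant linear form on $L'$, which is false. So
$c=0$.

It remains to see that $n'=n$ when $p$ is odd and $n\ge5$. The ring $N$ is the tensor
product of the corresponding ring for $PU(n')$ with a polynomial ring. Its singular locus
is nonempty, of codimension $n-1-n/p\ge3$. So $n'\ne3$, and Lemma \ref{delta}(3) gives
$n'-1-n'/p=n-1-n/p$.
\end{proof}

We now identify $X_V$, $W$, $V$ and $S'$ with $BT\pcom$, $\Sigma_n$, $V_0$ and $S$. This
is a second presentation of $N$ as $S^{\Sigma_n}$, possibly different from the first. For
$n\ge5$ the set $\Delta$ is the image of $\ft^\sigma$ in both, since it is the singular
locus.

\begin{Prop}\label{pi2}
The map $L\to\pi_2X$ identifies $\pi_2X$ with $L_W=\Z/q$.
\end{Prop}
\begin{proof}
The group $\pi_2X$ is cyclic and $L$ maps onto it, because $K^2$ is spanned by
$u\notin\pp$. So $\pi_2X=\Z/p^\alpha$ with $1\le\alpha\le r$, and the map is
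$\lambda\mapsto\sum\lambda_i$. We may assume $r\ge2$.

If $n=4$, then $u\iota=0$, $\iota^2\ne0$ and $K^4=\F_2u^2$ by \eqref{pu4} below. Here
$Sq^1\iota=0$, since it lies in $\pp$. The equation $Sq^1(u\iota)=0$ then gives
$Sq^1u=0$, and so $\alpha=2$.

Let $n\ge8$ and $E=V^\sigma$. Choose a point $z\in\Delta$ which comes from a generic
point of $\ft^\sigma$ in each of the two presentations of $N$. Lemmas \ref{local},
\ref{delta}(3) and \ref{groupC}, applied to $BG$, give three statements about rings:
\begin{enumerate}
\item[(a)] $\OO(K,z)\cong\OO(H^*BC,0)$;
\item[(b)] $\OO(K,z)\to\OO(N,z)$ is onto;
\item[(c)] $\iota\ne0$ in $\OO(K,z)$, since $\iota|_\Gamma\ne0$.
\end{enumerate}
Let $K'$ be the component of $T_EK$ at $\varphi|_E$. By (b) and Lemma \ref{local}, now
applied to $X$, the map $K'\to S^\sigma$ is onto.

The evaluation $BE\times X_V\to X$ is $\sigma$-invariant, so $K'\to S^\sigma$ factors
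through the cohomology of the Borel construction $(X_V)_{h\langle\sigma\rangle}$. As a
fibration over $B\Z/p$, this space is classified by a class $\kappa\in H^3(\Z/p;L)$. The
class $u'=t_1+\dots+t_p$ extends to the total space, so its transgression $u'_*\kappa$ is
zero. But $H^3(\Z/p;L)=L_0/(\sigma-1)L_0=\Z/p$, and $u'$ maps it isomorphically to
$H^3(\Z/p;\F_p)$. Hence $\kappa=0$, and $BT\to X$ extends to a map $h\colon BC\to X$.

Applying $T_E$ to $h^*$ gives a map $K'\to H^*BC$ of unstable algebras and of
$H^*BE$-comodules. It is onto by Lemma \ref{groupC}. By (a) it is an isomorphism, because
a surjective endomorphism of a Noetherian ring is injective. So (c) gives
$h^*\iota\ne0$.

Up to a unit, $\iota$ is the reduction of the integral Bockstein of the fundamental class
$\eta\in H^2(X;\Z/p^\alpha)$. Suppose that $\alpha<r$, so that $p^\alpha\mid m$. The
character $\sum t_i-m(t_1+\dots+t_p)$ of $T$ is $\sigma$-invariant, so it extends to $C$,
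and it reduces to $\eta|_{BT}$. Thus $h^*\eta$ differs from the reduction of an integral
class by a class from $H^2(B\Z/p;\Z/p^\alpha)$, which is also such a reduction. This gives
$h^*\iota=0$, a contradiction.
\end{proof}

\section{The Chern classes}\label{chern}

Let $Y$ be the homotopy fibre of a generator $X\to K(\Z_p,3)$ of $H^3(X;\Z_p)=\Z/q$. Then
$\pi_2Y=\Z_p$. The group $W$ acts on the homotopy pullback $X_V\times_XY$, whose second
homotopy group is $L\times_{\Z/q}\Z_p$, the permutation lattice $\Z_p^n$. So this
pullback is $B\widehat T\pcom$, and we obtain a map
\[ \rho\colon H^*Y\to\widehat S^{\,\Sigma_n}=H^*BU(n). \]
In this section we show that $\rho$ is onto and that $\pp$ becomes nilpotent in $H^*Y$.

Until Proposition \ref{onto} we exclude the pairs $(p,n)=(3,3)$, $(2,4)$ and $(2,6)$. We
compare $X$ with $BG$ through a part of the decomposition of the adjoint sphere bundle by
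Levi subgroups (see \cite{CK}).

Let $J$ be the set of integers in $[1,n-1]$ prime to $p$, with $m$ removed if $p=2$. It
consists of $m'$ separate strings of $p-1$ consecutive integers, where $m'=m-1$ if $p=2$
and $m$ is odd, and $m'=m$ otherwise. Put
\[ e=m'(p^2-1)-1. \]
Let $\omega_j\in L$ be the vector with $j$ ones followed by zeros. For
$\emptyset\ne I\subset J$, let $V_I\subset V$ be spanned by the $\omega_j$ with $j\in I$.

The coordinates of a generic point of $V_I\otimes\kk$ are constant on the blocks into
which $I$ cuts $\{1,\dots,n\}$. The values on the blocks are affinely independent, and
the first block has size prime to $p$. By $(*)$ and the choice of $J$, the subgroup $V_I$
is good and its stabilizer is the Young subgroup $W_I$ of the blocks. Also
$G_I=C_G(V_I)$ is the group $(\prod U(n_i))/S^1$ of block diagonal matrices.

Write $X_I=X_{V_I}$. Restriction makes $I\mapsto X_I$ a diagram, and evaluation gives a
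map
\[ f\colon U=\Big(\hocolim_{\emptyset\ne I\subset J}X_I\Big)\pcom\longrightarrow X. \]
The space $U$ is simply connected, since the $X_I$ are and the indexing poset is
contractible.

\begin{Lem}\label{mapg}
There is an $e$-connected map $g\colon U\to BG\pcom$ which restricts to the standard map
on $BT\pcom$.
\end{Lem}
\begin{proof}
By Lemma \ref{good} and the classification, there is an equivalence
$X_I\simeq(BG_I)\pcom$ compatible with the maps from $BT\pcom$, unique up to homotopy. It
gives a map $g_I\colon X_I\to BG\pcom$ extending $BT\pcom\to BG\pcom$. Any other such
extension lifts, on applying $\map(BV_I,-)$, to a map $X_I\to(BG_I)\pcom$ under
$BT\pcom$. The lift is an equivalence, as both spaces have cohomology $S^{W_I}$. So $g_I$
is the only extension, and the maps $g_I$ are compatible up to homotopy.

The obstructions to assembling them lie in the groups
$\lim^{i+1}\pi_i\map(X_I,BG\pcom)_{g_I}$ \cite{W}. Put
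$M_I=\map(BG_I,BG\pcom)_{\mathrm{incl}}$. Since
$(BG_I)\pcom\simeq\map(BV_I,BG\pcom)_{\mathrm{incl}}$, the shear automorphism of
$G_I\times V_I$ gives
\[ \map(BG_I,(BG_I)\pcom)_{\mathrm{id}}\simeq\map(BV_I,M_I)_{\mathrm{const}}\simeq M_I. \]
The last step uses the Sullivan conjecture \cite{Mi}, which applies because $\Omega M_I$
is a space of sections with fibre $G\pcom$. The left side is $BZ(G_I)\pcom$
\cite[Theorems 1.3 and 1.4]{DW3}, and $Z(G_I)$ is a torus. So the only nonzero homotopy
functor is $\pi_2$. Restriction to $BT$ identifies it with
$I\mapsto\bigoplus_{j\in I}\Z_p\omega_j$.

The higher limits of a covariant functor $\Phi$ on our poset are computed by the complex
with $\bigoplus_{|I|=s+1}\Phi(I)$ in degree $s$. For the summand indexed by $j$ this is
the cochain complex of a simplex relative to a facet, which is acyclic. So $g$ exists.

Let $\widehat U$ be the pullback of $BU(n)\pcom$ along $g$. Up to completion it is the
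homotopy colimit of the pullbacks to the $X_I$, which have cohomology $\widehat S^{W_I}$.
The Schubert polynomials $\mathfrak S_w$, $w\in\Sigma_n$, whose descent set $D(w)$ lies
in $I$ form a basis of $\widehat S^{W_I}$ over $H^*BU(n)$ \cite{Mac}. So the complex
computing $\lim^s\widehat S^{W_I}$ is a sum over the $w$ with $D(w)\subset J$.

The summand of $w=1$ contributes $H^*BU(n)$ for $s=0$. The summands with
$\emptyset\ne D(w)\ne J$ are acyclic. Those with $D(w)=J$ contribute for $s=|J|-1$, and
such a $w$ has length at least $m'\binom p2$. Their total degree is at least
\[ m'(p-1)-1+m'p(p-1)=e. \]
By the Bousfield--Kan spectral sequence, $H^*BU(n)\to H^*\widehat U$ is injective, and
bijective below degree $e$. Hence $\widehat U\to BU(n)\pcom$ is $e$-connected. So is $g$,
which has the same fibre.
\end{proof}

The next argument uses the absence of spherical homology classes, as in the theory of
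minimal atomic complexes \cite{BM}.

\begin{Lem}\label{mapf}
The map $f\colon U\to X$ is $(e-1)$-connected.
\end{Lem}
\begin{proof}
We prove by induction that $f_*\colon H_jU\to H_jX$ is bijective for $j<e$. Both sides
have the dimension of $H_jBG$, so either injectivity or surjectivity will do.

If $j\le2p$ is even, then $K^j\to S$ is injective by Lemma \ref{low}, and it factors
through $f^*$. The map from $\pi_2U=\Z/q$ onto $\pi_2X$ is bijective by Proposition
\ref{pi2}. So $f^*\iota\ne0$, which settles $j=3$.

In the remaining cases $j\ge5$. By induction the fibre $F$ of $f$ is $(j-2)$-connected.
As $X$ is simply connected, the sequence $H_jF\to H_jU\to H_jX$ is exact. Since $g_*$ is
injective in degree $j$, it suffices to show that $F\to BG\pcom$ is zero on $H_j$. This
map lifts to $BU(n)\pcom$, so we are done if $j$ is odd.

If $j>2p$ is even, the composite $F\to BU\pcom$ lifts to the $(j-1)$-connected cover,
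whose $H_j$ is spherical. On a generator of $\pi_jBU$, decomposable classes vanish and
$c_{j/2}$ takes the value $\pm(j/2-1)!$, by Bott's theorem. This number is divisible by
$p$. So $H_jF\to H_jBU$ is zero, and $H_jBU(n)\to H_jBU$ is injective.
\end{proof}

We now allow the three excluded pairs again.

\begin{Prop}\label{onto}
The map $\rho$ is onto, and the image of $\pp$ in $H^*Y$ consists of nilpotent elements.
\end{Prop}
\begin{proof}
Suppose first that $(p,n)$ is not one of the three pairs. The maps $f$ and $g$ are
isomorphisms on $H^3(-;\Z_p)$, so $\widehat U$ is also the pullback of $Y$ along $f$. We
get maps
\[ Y\longleftarrow\widehat U\longrightarrow BU(n)\pcom \]
under $B\widehat T\pcom$, which are $(e-1)$-connected and $e$-connected respectively. So
$\rho$ is bijective in degrees $\le e-2$ and injective in degree $e-1$. If $p$ is odd,
then $e-1=m(p^2-1)-2\ge2n+2$, and both claims follow, the second by Lemma \ref{cut}.

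If $p=2$, then $m'\ge4$ is even and $e-1=3m'-2\ge q+1$. The second claim again follows
from Lemma \ref{cut}. For the first, write $e-1=2b$. Then $b\ge5$ and
$n\le2m'+2\le2b$. Let $F\to BU\to P$ be the $2$-completed fibration in which $F$ is the
$(2b-1)$-connected cover. The map $\widehat U\to P$ extends over $Y$, because $P$ has no
homotopy above degree $e-2$. So it is enough to show that $c_1,\dots,c_n$ come from
$H^*P$.

By Stong's theorem \cite{St}, $H^*BU\to H^*F$ is zero in positive degrees below $2^b$, and
$2n\le4b<2^b$. By the Whitney formula, each $c_i$ with $i\le n$ has the same pullback
under the two projections from $BU\times_PBU\simeq BU\times F$. It therefore extends to
the homotopy pushout of these projections. The pushout maps to $P$ with fibre the join
$F*F$, which is $4b$-connected. So $c_i$ comes from $P$.

For the three remaining pairs we use the Serre spectral sequence of $Y\to X$. It has
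$E_2=K[x]$ with $|x|=2$, and $d_3x=\iota$ after rescaling. It maps to the collapsing
spectral sequence $S[x]$ of $B\widehat T\to BT$. If $E_4$ injects into $S[x]$ in total
degree $j$, then no later differential hits that degree, and $\rho$ is injective in
degree $j$. Recall that $H^jBU(n)$ has dimension $1,2,3,5$ for $j=2,4,6,8$, when
$j\le 2n$.

\smallskip
\emph{The pair $(3,3)$.} By \cite{KMS} (see also \cite{F2}),
\[ K=\F_3[u,y_8,y_{12}]\otimes\Lambda(\iota,y_7)/(u\iota,\ uy_7,\ uy_8+\iota y_7), \]
so $\pp=(\iota,y_7,y_8)$. In total degrees $2$, $4$ and $6$, the page $E_4$ has bases
$\{u\}$, $\{u^2,ux\}$ and $\{u^3,u^2x,ux^2,x^3\}$, which inject into $S[x]$. The first two
survive. In degree $7$ it has basis $\{y_7,\iota x^2\}$, and only $y_7$ has filtration
high enough to be hit later. As $\dim H^6Y\le3$, the class $y_7$ is hit and
$\dim H^6Y=3$. So $\rho$ is onto and $y_7$ dies in $Y$.

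Now $\beta u=\pm\iota$, and $\beta(uy_7)=0$ gives $u\beta y_7=\pm\iota y_7\ne0$. Since
$\beta y_7\in\pp$, we have $\beta y_7=\pm y_8$, and $y_8$ dies in $Y$ too.

\smallskip
\emph{The pair $(2,4)$.} By \cite[(4.10)]{To} (see also \cite{F3}),
\begin{equation}\label{pu4}
K=\F_2[u,\iota,y_5,y_8,y_9,y_{12}]/(u\iota,\ uy_5,\ uy_9,\ r_{18}),
\end{equation}
where $r_{18}$ has degree $18$ and lies in the ideal $(\iota,y_5,y_9)$. This ideal is
$\pp$. For $p=2$ we have
\begin{equation}\label{e4}
E_4=\big(K/(\iota)\oplus\ann(\iota)\,x\big)\otimes\F_2[x^2].
\end{equation}
In total degrees $2,4,6,8$ this has bases
\[ \{u\},\quad\{u^2,ux,x^2\},\quad\{u^3,u^2x,ux^2\},\quad
\{u^4,y_8,u^3x,u^2x^2,ux^3,x^4\}, \]
which inject into $S[x]$. In degrees $5,7,9$ it has bases $\{y_5\}$, $\emptyset$ and
$\{y_9,y_5x^2\}$. The class $y_5x^2$ is not hit, as $d_5(x^4)=0$. Since $\dim H^4Y\le2$
and $\dim H^8Y\le5$, both $y_5$ and $y_9$ are hit, and $\rho$ is bijective in degrees
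$2,4,6,8$. This proves both claims.

\smallskip
\emph{The pair $(2,6)$.} In the spectral sequence of $BU(6)\to BG$ the class $x^2$
survives, because $c_2$ restricts to $15x^2$. So that sequence stops at \eqref{e4}. Hence
$H/(\iota)$ embeds in $H^*BU(6)$. It is evenly graded, and $\pp=(\iota)$, which dies in
$Y$.

For $Y$ it follows that $d_5(x^2)=0$. So this sequence stops at \eqref{e4} as well, and
$H^*Y$ has the Poincar\'e series of $H^*BU(6)$. In degrees $\le6$ the ideal $\pp$ is
spanned by $\iota$, $u\iota$ and $\iota^2$. In $H$ we have $\iota=Sq^1u$, so $u$ and
$\iota$ restrict to nonzero elements of the domain $H^*B\Gamma$. Thus $\pp\cap\ann(\iota)$
is zero in degrees $\le6$. Therefore $\rho$ is injective, and hence bijective, in degrees
$\le8$. By the Wu formula, $Sq^2c_4$ and $Sq^4c_4$ are $c_5$ and $c_6$ modulo
decomposables, so $\rho$ is onto.
\end{proof}

\section{Cohomological uniqueness}\label{unique}

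We can now finish the proof of Theorem A. The last property of the ring that we need is
Symonds' theorem \cite[Theorem 0.1]{Sy}: the Castelnuovo--Mumford regularity of $H^*BG$ is
at most $-\dim G$. Choose a homogeneous system of parameters
$\theta=(\theta_1,\dots,\theta_d)$ of $K$ in even degrees, and put
$\delta=\sum(|\theta_i|-1)$. In terms of Koszul homology \cite[\S1]{Sy}, the theorem says
that
\begin{equation}\label{reg}
\Tor_{i,j}^{\F_p[\theta]}(K,\F_p)=0\qquad\text{for }j-i>\delta-(n^2-1).
\end{equation}
By Proposition \ref{onto} we can lift the Chern classes to elements
$c_1,\dots,c_n\in H^*Y$.

\begin{Prop}\label{Ypoly}
We have $H^*Y=\F_p[c_1,\dots,c_n]$.
\end{Prop}
\begin{proof}
We work with modules over the commutative ring spectra of cochains $R_X=C^*(X;\F_p)$ and
$R_Y=C^*(Y;\F_p)$, as in \cite{DGI}. For a module $M$ and a class $a$ of positive even
degree, $M/a$ is the cofibre of multiplication by $a$. Quotients by sequences are defined
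by iteration, and do not depend on the order. If $H^*M$ is nonzero and finite, let $\tp M$
be its highest degree. The long exact sequence gives
\begin{equation}\label{top}
\tp(M/a)=\tp M+|a|-1.
\end{equation}
The Koszul homology of $H^*M$ is the second page of a spectral sequence converging to the
cohomology of the quotient by a sequence. So \eqref{reg} gives
$\tp(R_X/\theta)\le\delta-n^2+1$.

The class $c_n$ restricts to $x^n$ on the fibre of $Y\to X$. Thus $R_Y/c_n$ is the
spectrum of sections of a local system on $X$ whose fibre has cohomology $\F_p[x]/(x^n)$.
As $X$ is simply connected, the Postnikov filtration of this system filters the
$R_X$-module $R_Y/c_n$ by copies of $R_X$ with generators in degrees $0,2,\dots,2n-2$. It
follows that $H^*Y$ is finite over $K[c_n]$, hence Noetherian, and that
\begin{equation}\label{bound}
\tp\big(R_Y/(c_n,\theta)\big)\le2n-2+\delta-n^2+1=\delta-(n-1)^2.
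\end{equation}

Consider any map $BE\to Y$. By Proposition \ref{onto}, the point of $K$ given by a generic
$v\in E\otimes\kk$ annihilates $\pp$, so it extends to $S$. By Lemma \ref{local}(2) the
composite $BE\to X$ lifts to $BT\pcom$. Hence $BE\to Y$ lifts to $B\widehat T\pcom$. So
$\ker\rho$ is killed by all maps to algebras $H^*BE$, and is nilpotent. Therefore $H^*Y$
is finite over $\F_p[c_1,\dots,c_n]$, and $M=R_Y/(c_1,\dots,c_n)$ has finite cohomology.

We compute $\tp(M/\theta)$ in two ways, using \eqref{top} and \eqref{bound}:
\[ \tp M+\delta=\tp\big(R_Y/(c_n,\theta)\big)+\sum_{i=1}^{n-1}(2i-1)\le\delta. \]
So $H^*M$ is $\F_p$, in degree zero.

Put $A_i=H^*(R_Y/(c_1,\dots,c_i))$. Suppose that $A_i$ is evenly graded. Then $c_i$ acts
surjectively on the odd part of $A_{i-1}$, which is bounded below and so vanishes. The
long exact sequence then shows that $c_i$ is injective on $A_{i-1}$, with cokernel $A_i$.
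By descending induction, $c_1,\dots,c_n$ is a regular sequence in $H^*Y$ with quotient
$\F_p$.
\end{proof}

\begin{Thm}\label{main}
Let $p\mid n$ and $n\ge3$. A $p$-complete space $X$ with $H^*X\cong H^*BPU(n)$ as graded
rings is homotopy equivalent to $BPU(n)\pcom$.
\end{Thm}
\begin{proof}
The space $\Omega X$ is the fibre of $K(\Z_p,2)\to Y$. The Eilenberg--Moore spectral
sequence starts from $\Tor^{\F_p[c_1,\dots,c_n]}(\F_p[x],\F_p)$, which is finite because
$c_n\mapsto x^n$. So $X$ is the classifying space of a connected $p$-compact group.

By Proposition \ref{Ypoly} its Weyl group has degrees $2,\dots,n$. So its rank is $n-1$
and its Weyl group has order $n!$. The map $X_V\to X$ is finite in cohomology, so it is a
maximal torus. The Weyl group contains $W$, and so equals $W$. By Proposition \ref{weyl}
the root datum is that of $PU(n)$, and the classification gives the result.
\end{proof}

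In the remaining cases the ring is polynomial. They fall within the solution of Steenrod's
problem \cite{N3,AG1,AG2}, and only a check of degrees is needed.

\begin{Prop}\label{poly}
Theorem A holds if $n=p=2$, and if $p<n$ does not divide $n$.
\end{Prop}
\begin{proof}
As $H^*X$ is polynomial and $H^1X=0$, the space $X$ is the classifying space of a
connected $p$-compact group. If $n=2$, this group has dimension three. So it is a torus,
$SU(2)$ or $SO(3)$, and the cohomology singles out $SO(3)=PU(2)$.

Otherwise the Weyl group has degrees $2,\dots,n$. There is just one root datum of type
$A_{n-1}$ when $p\nmid n$, so it is enough to identify the type. By \cite{CE}, an
irreducible $\Q_p$-reflection group is one of the following:
\begin{itemize}
\item[--] of type $A_{k-1}$, with degrees $2,\dots,k$;
\item[--] a group $G(d,d',k)$, with $d\ge2$ dividing $\max(2,p-1)$, $d'\mid d$, and degrees
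$d,2d,\dots,(k-1)d,kd/d'$;
\item[--] dihedral, with degrees $2,d$, where $d\mid p\pm1$ or $d\in\{3,4,6\}$;
\item[--] exceptional, of rank at least two.
\end{itemize}
The only exceptional groups with an odd degree are $W(E_6)$, with degrees
$2,5,6,8,9,12$, and $G_{25}$, with degrees $6,9,12$ and $p\ge7$.

Let $\ell$ be the largest prime $\le n$, so $\ell\ge\max(3,p)$. Consider the factor which
has $\ell$ as a degree. It is not $W(E_6)$, since $n\ge12$ would give $\ell>5$. If it is
dihedral, it has type $A_2$. If it is $G(d,d',k)$, then $k=\ell$ and
$n\ge d(\ell-1)\ge2\ell-2$. By Bertrand's postulate this forces $\ell=3$ and $n=4$, and
the factor is $G(2,2,3)$, of type $A_3$.

So there is a factor of type $A_{k-1}$ with $k\ge\ell$. The other factors have degrees
$k+1,\dots,n$, all greater than $p$. By the list they are exceptional, with even degrees
only. If $k<n$ there would be at least two of these consecutive degrees, and one of them
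would be odd. Hence $k=n$.
\end{proof}

\end{document}
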